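\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$(\arabic*)$}
\newcommand{\AdS}{\mathrm{AdS}^{3}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\title{Counting orbits of discontinuous groups for the anti-de Sitter space:
asymptotics and failure of equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a discontinuous group for the anti-de Sitter space $\AdS$, or for any semisimple symmetric space $X$ of split rank one, and let $N_\Gamma(x,R)$ be the number of points of $\Gamma x$ in the pseudo-ball $B(R)$. Kannaka showed that this number can grow arbitrarily fast at a given point. We prove that, nevertheless, $N_\Gamma(\cdot,R)/\vol(B(R))$ converges in $L^2(\Gamma\backslash X)$ for every $\Gamma$. For compact quotients of $\AdS$, and of $\mathrm{SO}_0(n,1)$ for all $n\geq2$, we prove convergence almost everywhere and compute the limit. Unlike in Riemannian geometry, the limit need not be constant. It is a solution of the wave equation whose $L^2$-norm is given by a Lyapunov exponent. We also classify the compact quotients for which it is constant.
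\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The counting for an arbitrary discontinuous group}
In this paper, we find the main term in the counting problem for discontinuous groups for $\AdS$ and for a class of symmetric spaces containing it. We shall see that
\begin{itemize}
\item the counting divided by the volume always has a limit in $L^2$;
\item even for compact quotients, the limit can differ from the constant that Riemannian geometry predicts.
\end{itemize}

Let $X=G/H$ be a semisimple symmetric space. A discrete subgroup $\Gamma\subset G$ is a \textit{discontinuous group} for $X$ if its action is properly discontinuous and free. The quotient $X_\Gamma:=\Gamma\backslash X$ is then a pseudo-Riemannian manifold, with Laplacian $\square$. Following Kassel-Kobayashi \cite{KK16}, we exhaust $X$ by the compact \textit{pseudo-balls} $B(R)$ (Section \ref{sec-radial}) and study the \textit{counting}
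\[
N_\Gamma(x,R):=\#(\Gamma x\cap B(R)).
\]
For a hyperbolic space $X$ and compact $X_\Gamma$, the classical lattice point theorem (see Margulis \cite{Ma}) gives
\begin{equation}\label{classical}
\lim_{R\to\infty}\frac{N_\Gamma(x,R)}{\vol(B(R))}=\frac{1}{\vol(X_\Gamma)}\quad\text{uniformly in }x.
\end{equation}
Much less is known for noncompact $H$. Kassel-Kobayashi \cite[Lem.\ 4.6]{KK16} proved an exponential upper bound when $\Gamma$ is \textit{sharp}, a quantitative form of proper discontinuity. Kannaka \cite{Kan} constructed non-sharp groups for $\AdS$ for which $N_\Gamma(x,R)$ outgrows any prescribed function at a given point $x$. Our first result needs neither sharpness nor finite generation.

\begin{thm}\label{thmA}
Let $X$ be a semisimple symmetric space of split rank one, and $\Gamma$ any discontinuous group for $X$. Then the limit
\[
u_\Gamma:=\lim_{R\to\infty}\frac{N_\Gamma(\cdot,R)}{\vol(B(R))}
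\]
exists in $L^2(X_\Gamma)$. It satisfies $u_\Gamma\geq0$ and $\square u_\Gamma=0$ in the weak sense. If $X_\Gamma$ has finite volume, then $\int_{X_\Gamma}u_\Gamma=1$.
\end{thm}

This applies to the anti-de Sitter spaces, to the other noncompact pseudo-Riemannian hyperbolic spaces, and to simple Lie groups of real rank one. On a closed Riemannian manifold, $\square u_\Gamma=0$ would force $u_\Gamma$ to be constant. The wave equation does not, and so we have to identify $u_\Gamma$.

\subsection{The limit density for compact quotients}
Let $G_0$ be $\mathrm{SO}_0(n,1)$ or its spin double cover, $n\geq2$. We regard $X=G_0$ as a symmetric space of $G_0\times G_0$. For $n=2$ we obtain $\AdS=\mathrm{SL}(2,\R)$, and for $n=3$ we obtain $\mathrm{SL}(2,\mathbb C)$. Let $\HH$ be the hyperbolic $n$-space, $p$ its base point, and $S$ its boundary, with the visual probability measure $d\eta$ at $p$. We normalize the Haar measure so that $\vol(B(R))$ is the volume of a ball of radius $R$ in $\HH$.

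Let $\Gamma$ be a torsion-free discontinuous group with $X_\Gamma$ compact. Up to switching the factors, it acts by $x\mapsto j(\gamma)x\rho(\gamma)^{-1}$, where $j$ embeds $\Gamma$ as a uniform lattice and there is a $(j,\rho)$-equivariant contraction $f\colon\HH\to\HH$ (Fact \ref{fact-structure}). We put
\[
\Sigma:=j(\Gamma)\backslash\HH,\qquad V:=\vol(\Sigma).
\]
Let $y_t(\eta)$ be the geodesic ray from $p$ to $\eta\in S$. The \textit{Lyapunov exponent} of $\rho$ is the almost sure limit
\[
\kappa:=\lim_{t\to\infty}\frac1t\,d\bigl(p,f(y_t(\eta))\bigr)\in[0,1).
\]
We call $\rho$ \textit{elementary} if its image preserves a point of $\HH\cup S$ or a pair of points of $S$. Otherwise $\kappa>0$ (Proposition \ref{prop-gap}), and $f(y_t(\eta))$ converges to a point $\zeta(\eta)\in S$ for almost all $\eta$. Finally, for $F\in C_c(X)$ and $\xi\in S$, we write $I_F(\eta,\xi)\,d\eta$ for the image of the measure $F(x)\,dx$ under $x\mapsto x\xi$.

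\begin{thm}\label{thmB}
Let $X_\Gamma$ be a compact quotient of $X=G_0$ as above.
\begin{enumerate}
\item For almost every $x$, we have $N_\Gamma(x,R)/\vol(B(R))\to u_\Gamma(x)$. If $\rho$ is non-elementary, then there is $\vartheta>0$ such that
\[
N_\Gamma(x,R)=u_\Gamma(x)\vol(B(R))+O(e^{(n-1-\vartheta)R}),
\]
both in $L^2(X_\Gamma)$ and, with a constant depending on $x$, for almost every $x$.
\item $\displaystyle\int_{X_\Gamma}u_\Gamma^2=\frac{1}{(1-\kappa)V}$.
\item If $\rho$ is elementary, then $u_\Gamma=1/V$. Otherwise, for all $F\in C_c(X)$,
\begin{equation}\label{formula}
\int_XF(x)u_\Gamma(x)\,dx=\frac{1}{(1-\kappa)V}\int_SI_F(\eta,\zeta(\eta))\,d\eta.
\end{equation}
\end{enumerate}
\end{thm}

Informally, \eqref{formula} says that $u_\Gamma(x)$ measures the density of fixed points of the boundary map $x\circ\zeta$. We say that the orbits of $\Gamma$ are \textit{equidistributed} if $u_\Gamma$ is constant, that is, if the limit in \eqref{classical} is the correct one almost everywhere.

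\begin{thm}\label{thmC}
In the setting of Theorem \ref{thmB}, the orbits are equidistributed if and only if one of the following holds:
\begin{enumerate}
\item $\rho$ is elementary;
\item $n=2$ and there is a $(j,\rho)$-equivariant antiholomorphic map $\HH\to\HH$.
\end{enumerate}
\end{thm}

Thus every non-elementary deformation of the trivial representation, however small, destroys equidistribution (Example \ref{ex-small}). The defect is given exactly in terms of $\kappa$ and the topological invariant $\vol(\rho):=\int_\Sigma f^*\vol_\HH$.

\begin{cor}\label{cor-var}
In the setting of Theorem \ref{thmB},
\[
\int_{X_\Gamma}\Bigl(u_\Gamma-\frac1{\vol(X_\Gamma)}\Bigr)^2=\frac1{(1-\kappa)V}-\frac1{V+(-1)^n\vol(\rho)}.
\]
In particular, $\kappa\geq|\vol(\rho)|/V$.
\end{cor}

Lower bounds of Lyapunov exponents by degrees are familiar for flat bundles \cite{EKMZ}. The point of Corollary \ref{cor-var} is that the difference is detected by the variance of a Lorentzian lattice point problem.

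We now compare with earlier asymptotic formulas. If $\rho(\Gamma)$ fixes $p$, our problem reduces to \eqref{classical}. Duke-Rudnick-Sarnak \cite{DRS} and Eskin-McMullen \cite{EM} count discrete orbits of lattices of $G$, which do not act properly. Edwards-Lee-Oh \cite{ELO} treat Borel Anosov subgroups under a uniform properness assumption, and Carvajales \cite{Ca} treats certain Anosov subgroups of orthogonal groups. These results do not cover cocompact discontinuous groups for $\AdS$, and we know of no earlier asymptotic formula when $\rho(\Gamma)$ is unbounded. Table \ref{table} summarizes the situation for $\AdS$.

\begin{table}[htb]
\centering
\caption{The counting for discontinuous groups for $\AdS$}\label{table}
\begin{tabular}{|c|c|c|c|}
\hline
& $\Gamma$ & $x$ & $N_\Gamma(x,R)$\\ \hline
Kassel-Kobayashi \cite{KK16} & sharp & every & $\leq Ae^{aR}$\\ \hline
Kannaka \cite{Kan} & some non-sharp & one given & arbitrarily large\\ \hline
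Theorem \ref{thmA} & arbitrary & in $L^2$ & $(u_\Gamma+o(1))\vol(B(R))$\\ \hline
Theorem \ref{thmB} & cocompact & almost every & $(u_\Gamma(x)+o(1))\vol(B(R))$\\ \hline
\end{tabular}
\end{table}

\begin{rem}
Kobayashi \cite[Problem 3.12]{Ko} asks how the number of $\gamma$ with $\gamma B\cap B\neq\emptyset$ grows with a compact set $B$. Since $\|N_\Gamma(\cdot,R)\|_2^2=\sum_\gamma\vol(\gamma B(R)\cap B(R))$, our theorems answer the version of this question in which $\gamma$ is weighted by the volume of the overlap.
\end{rem}

\begin{rem}
``Almost every'' cannot be replaced by ``every'' in Theorem \ref{thmB} (Example \ref{ex-exceptional}). We do not know whether $u_\Gamma$ is always continuous or positive for compact quotients, and we do not treat higher split rank.
\end{rem}

\subsection{Organization of the paper}
Section \ref{sec-prelim} contains preliminaries. In Section \ref{sec-L2}, we attach a measure $m$ on $[0,\infty)$ to $\Gamma$ by Krein's method of directing functionals \cite{Kr}, and deduce Theorem \ref{thmA}. In Section \ref{sec-gap}, we study $m$ near $0$ and prove Theorem \ref{thmB} (1). The perturbation argument there follows the scheme of Le Page \cite{LP}, with a conformally invariant Besov seminorm as in Bourdon-Pajot \cite{BP}. In Section \ref{sec-density}, we compute $u_\Gamma$ by an Abelian limit in the manner of Patterson and Sullivan. Section \ref{sec-equi} contains the proof of Theorem \ref{thmC} and examples.

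\vspace{\baselineskip}
\noindent\textbf{Notation}. We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ independent of the running parameters, and $v(R):=\vol(B(R))$.

\section{Preliminary results}\label{sec-prelim}
\subsection{Pseudo-balls and radial functions}\label{sec-radial}
Let $G$ be a connected linear semisimple Lie group, $H$ an open subgroup of the fixed group of an involution, and $X=G/H$. Let $K$ be a maximal compact subgroup stable under the involution, and $\mathfrak g=\mathfrak k+\mathfrak p=\mathfrak h+\mathfrak q$ the corresponding decompositions. The metric of $X$ is given by a positive multiple of the Killing form. The map $K\times_{K\cap H}(\mathfrak p\cap\mathfrak q)\to X$, $[k,Y]\mapsto k\exp(Y)H$, is a diffeomorphism, and one sets
\[
\|k\exp(Y)H\|:=|Y|,\qquad B(R):=\{x\in X\mid\|x\|\leq R\}.
\]
We assume that $X$ has \textit{split rank one}, that is, the maximal abelian subspaces of $\mathfrak p\cap\mathfrak q$ are lines.

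Let $\mathcal D$ be the space of even functions in $C_c^\infty(\R)$. We identify $k\in\mathcal D$ with the smooth function $k(\|x\|)$ on $X$.

\begin{fact}[see {\cite[Thm.\ 2.6]{FJ}} and {\cite[Ch.\ 8]{Sch}}]
For $k\in\mathcal D$,
\[
\int_Xk=\int_0^\infty k(r)A(r)\,dr,\qquad\square k=Lk:=k''+\frac{A'}{A}k'.
\]
Here $A(r)$ is a positive multiple of $\prod_\alpha(\sinh\alpha r)^{m_\alpha^+}(\cosh\alpha r)^{m_\alpha^-}$, the product being over the one or two positive restricted roots.
\end{fact}

We use only the following consequences. The function $A$ increases, $A'/A$ tends to a limit $Q>0$, and $A'/A$ is bounded with all its derivatives on $[1,\infty)$. Also, $A(r)/r^{d-1}$ is smooth, even and positive, where $d=\dim(\mathfrak p\cap\mathfrak q)$. In particular, $L$ is the radial part of a smooth elliptic operator on $\R^d$, so the Cauchy problem at $r=0$ has smooth even solutions.

For $\lambda\in\R$, let $\varphi_\lambda$ be the even solution of $L\varphi_\lambda=-\lambda\varphi_\lambda$ with $\varphi_\lambda(0)=1$. Put $\hat k(\lambda):=\int_Xk\varphi_\lambda$. Then $\hat k(0)=\int_Xk$ and $\widehat{Lk}=-\lambda\hat k$.

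\begin{lem}\label{lem-ode}
\begin{enumerate}
\item If $\lambda\geq0$, then $|\varphi_\lambda|\leq1$ and $\varphi_\lambda(r)\geq1-\lambda r^2/2$. If $\lambda>0$, then $\varphi_\lambda(r)\to0$ as $r\to\infty$. If $\lambda<0$, then $\varphi_\lambda$ increases to $\infty$.
\item $|\hat k(\lambda)|\leq(1+\lambda)^{-M}\|(1-L)^Mk\|_{L^1(X)}$ for $\lambda\geq0$ and $M\in\mathbb N$.
\item If $g\in\mathcal D$ is supported in $B(R)$ and $\hat g(\lambda)=0$, then $g=-(L+\lambda)w$ for some $w\in\mathcal D$ supported in $B(R)$. For fixed $R$ and bounded $\lambda$, we have $\sup|w|\lesssim\sup|g|$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\lambda\geq0$, the function $\varphi_\lambda'^2+\lambda\varphi_\lambda^2$ does not increase, so $|\varphi_\lambda|\leq1$. The identity
\begin{equation}\label{phi'}
A(r)\varphi_\lambda'(r)=-\lambda\int_0^r\varphi_\lambda(t)A(t)\,dt
\end{equation}
gives $|\varphi_\lambda'(r)|\leq\lambda r$ for $\lambda\geq0$. For $\lambda<0$ it gives $\varphi_\lambda'\geq|\lambda|v/A$, and $v/A\to1/Q$. For $\lambda>0$, the equation tends at infinity to $y''+Qy'+\lambda y=0$, whose characteristic roots have negative real parts. Hence $\varphi_\lambda\to0$. This proves (1), and (2) follows.

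For (3), let $w_0$ be the even solution of $(L+\lambda)w_0=-g$ with $w_0(0)=0$. Then $A(w_0'\varphi_\lambda-w_0\varphi_\lambda')(r)=-\int_0^rg\varphi_\lambda A$, which vanishes for $r\geq R$. Thus $w_0=c\varphi_\lambda$ there, and we take $w=w_0-c\varphi_\lambda$. The bound follows from continuous dependence on the data.
\end{proof}

\subsection{The group manifold \texorpdfstring{$G_0$}{G0}}
We use the ball model of $\HH$, with center $p$. Let $K_0\subset G_0$ be the stabilizer of $p$, with Haar measure of mass one. For $X=G_0$ we scale the metric so that $\|x\|=d(p,xp)$. Then $d=n$, $Q=n-1$, $A(r)$ is the area of a sphere of radius $r$ in $\HH$, and $L$ is the radial part of the Laplacian $\Delta$ of $\HH$. Convolution of radial functions is commutative.

Let $P(w,\eta)=(1-|w|^2)/|w-\eta|^2$. If $d(p,w)=b$ and $\theta$ is the angle between $w$ and $\eta$, then $P(w,\eta)^{-1}=\cosh b-\sinh b\cos\theta$. Throughout, the parameters $\eps$ and $z$ are related by
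\[
z=\eps(Q+\eps).
\]
The standard integral formula for spherical functions is
\begin{equation}\label{spherical}
\varphi_{-z}(b)=\int_SP(w,\eta)^{Q+\eps}d\eta=\int_SP(w,\eta)^{-\eps}d\eta.
\end{equation}
Since $e^b(1-\cos\theta)/2\leq P^{-1}\leq e^b$, we have for $\eps\geq0$
\begin{equation}\label{phi-growth}
1\leq\varphi_{-z}(b)\leq e^{\eps b},\qquad e^{-\eps b}\varphi_{-z}(b)\to1\ \text{ as }\eps\to0,\text{ uniformly in }b.
\end{equation}
H\"older's inequality and the bound $\int_SP^{Q/2}d\eta\lesssim(1+b)e^{-Qb/2}$ give, with $c=1/(4Q)$,
\begin{equation}\label{phi-decay}
|\varphi_\lambda(r)|\lesssim e^{-c\min(\lambda,1)r}\qquad(\lambda\geq0).
\end{equation}

Let $h_t$ be the heat kernel of $\HH$. It is positive, and $h_t(r)\lesssim e^{-r^2/5}$ for $t\leq1\leq r$. The Green function $G_z=\int_0^\infty e^{-zt}h_t\,dt$ is holomorphic in $z$ near $0$. By its hypergeometric expansion, $G_z$ and its derivatives are $O(e^{-(Q+\eps)r})$ for $r\geq1$ and $0\leq\eps\leq1$, and $e^{(Q+\eps)r}G_z(r)$ converges as $r\to\infty$, uniformly in $\eps$. Since $G_0(r)=\int_r^\infty dt/A(t)$, we obtain
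\begin{equation}\label{green}
A(r)G_z(r)=Q^{-1}e^{-\eps r}(1+o(1))\qquad(r\to\infty,\ \eps\to0).
\end{equation}

\subsection{Compact quotients of \texorpdfstring{$G_0$}{G0}}
\begin{fact}[{\cite{KR}, \cite{Ka08}, \cite[Sect.\ 1.4 and Thm.\ 1.8]{GK}}]\label{fact-structure}
Let $\Gamma\subset G_0\times G_0$ be a torsion-free discontinuous group for $G_0$ with compact quotient, and let $j,\rho$ be its two projections. Up to switching them, $j$ is injective, $j(\Gamma)$ is a uniform lattice, and there is a $c_0$-Lipschitz map $f\colon\HH\to\HH$ with $c_0<1$ and $f\circ j(\gamma)=\rho(\gamma)\circ f$ for all $\gamma$. Conversely, every such pair $(j,\rho)$ gives a compact quotient.
\end{fact}

Switching the factors amounts to $x\mapsto x^{-1}$, which preserves $B(R)$. Any two continuous equivariant maps are at bounded distance from each other.

\begin{fact}[Tholozan {\cite[Thm.\ 1]{Th}}]\label{fact-volume}
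With our normalization, $\vol(X_\Gamma)=V+(-1)^n\vol(\rho)$.
\end{fact}

We write $\gamma y$ for $j(\gamma)y$, and put $a_\gamma:=\|j(\gamma)\|$ and $b_\gamma:=\|\rho(\gamma)\|$. Then
\begin{equation}\label{sharp}
b_\gamma\leq c_0a_\gamma+O(1).
\end{equation}
The next lemma is standard; compare Deroin-Dujardin \cite{DD}.

\begin{lem}\label{lem-kingman}
There is $\kappa\in[0,c_0]$ such that, for almost all $\eta\in S$, the ray $y_t=y_t(\eta)$ is equidistributed in $\Sigma$ and $d(p,f(y_t))/t\to\kappa$. If $\kappa>0$, then $f(y_t)$ converges to a point $\zeta(\eta)\in S$, and $\zeta(\gamma\eta)=\rho(\gamma)\zeta(\eta)$.
\end{lem}
\begin{proof}
The geodesic flow of $\Sigma$ is ergodic, and $d(f(y_0),f(y_t))$ is a subadditive cocycle over it. The theorems of Birkhoff and Kingman give the first assertion for almost every ray in $\HH$. It depends only on the endpoint of the ray, so it holds for almost every $\eta$. If $\kappa>0$, the angular speed of $f(y_t)$ seen from $p$ is $O(e^{-\kappa t/2})$, so $f(y_t)$ converges. Equivariance follows from that of $f$.
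\end{proof}

\section{Convergence of the counting in \texorpdfstring{$L^2$}{L2}}\label{sec-L2}
In this section, $X$ has split rank one and $\Gamma$ is an arbitrary discontinuous group. For a radial function $k$, put
\[
N_k(x):=\sum_{\gamma\in\Gamma}k(\|\gamma x\|).
\]
If $k\in\mathcal D$, then $N_k\in C_c^\infty(X_\Gamma)$. By proper discontinuity, $\sup_xN_\Gamma(x,R)<\infty$ for each $R$. Unfolding gives
\begin{equation}\label{unfold}
|\langle N_k,N_{k'}\rangle|=\Bigl|\int_Xk\,\overline{N_{k'}}\Bigr|\leq\|k\|_{L^1(X)}\sup|N_{k'}|.
\end{equation}

\subsection{A spectral measure}
\begin{prop}\label{prop-measure}
There is a Radon measure $m$ on $[0,\infty)$ such that $m([0,T])\lesssim T^{d/2}$ for $T\geq1$, and
\begin{equation}\label{parseval}
\langle N_k,N_{k'}\rangle_{L^2(X_\Gamma)}=\int\hat k\,\overline{\hat k'}\,dm\qquad(k,k'\in\mathcal D).
\end{equation}
\end{prop}
\begin{proof}
We first find a measure on $\R$. Let $\mathcal H$ be the closure of $\{N_k\mid k\in\mathcal D\}$ in $L^2(X_\Gamma)$. Since $\square N_k=N_{Lk}$, the operator $-\square$ is densely defined and symmetric on $\mathcal H$. It commutes with complex conjugation, so it has a self-adjoint extension $\mathsf D$. Let $E$ be the spectral resolution of $\mathsf D$.

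Take a compact interval $I$, and $k_0\in\mathcal D$ such that $\hat k_0$ has no zero on $I$; a narrow bump at $r=0$ will do. For $k\in\mathcal D$, put $c(\lambda)=\hat k(\lambda)/\hat k_0(\lambda)$. By Lemma \ref{lem-ode} (3),
\[
N_k-c(\lambda)N_{k_0}=(\mathsf D-\lambda)N_{w_\lambda},\qquad\sup_{\lambda\in I}\|N_{w_\lambda}\|<\infty.
\]
Hence $\|E(J)(N_k-c(\lambda)N_{k_0})\|\lesssim|J|$ for every interval $J\subset I$ and every $\lambda\in J$. Summing the squares over finer and finer partitions of $I$, we get $E(I)N_k=c(\mathsf D)E(I)N_{k_0}$. Thus $d\langle EN_k,N_{k'}\rangle=\hat k\overline{\hat k'}\,dm$ on $I$, where $dm:=|\hat k_0|^{-2}d\langle EN_{k_0},N_{k_0}\rangle$. This identity also shows that $m$ does not depend on $k_0$. We obtain \eqref{parseval} with a Radon measure $m$ on $\R$.

Next, take $k\geq0$ supported in $B(T^{-1/2})$, with integral $1$ and $\sup k\lesssim T^{d/2}$. Then $\hat k\geq1/2$ on $[0,T]$ by Lemma \ref{lem-ode} (1). So \eqref{unfold} gives $m([0,T])\leq4\|N_k\|^2\lesssim T^{d/2}$.

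Finally, let $\psi,k_R\in\mathcal D$ be nonnegative with integral $1$, and with $k_R$ supported in $R\leq|r|\leq R+1$. By \eqref{unfold}, $\int\hat k_R\hat\psi\,dm$ is bounded independently of $R$. On $[0,\infty)$ the integrand is dominated by $|\hat\psi|$, which is integrable there by Lemma \ref{lem-ode} (2). For $\lambda<0$ it is at least $\varphi_\lambda(R)$, which tends to $\infty$. Fatou's lemma gives $m((-\infty,0))=0$.
\end{proof}

Thus $\hat k\mapsto N_k$ extends to an isometry $\mathcal J$ from a closed subspace of $L^2(m)$ into $L^2(X_\Gamma)$. The equality $N_k=\mathcal J\hat k$ remains true for a smooth even $k\geq0$ which is $O(e^{-(Q+\eps)r})$ with all its derivatives, for some $\eps>0$. To see this, cut $k$ off, and apply Lemma \ref{lem-ode} (2) and monotone convergence.

\subsection{Proof of Theorem \ref{thmA}}
Fix a smooth non-increasing function $\phi$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $R\geq1$ and $0<\delta\leq1$, put
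\[
k_{R,\delta}(r):=\phi\bigl((|r|-R)/\delta\bigr),\qquad n_{R,\delta}:=k_{R,\delta}\Big/\int_Xk_{R,\delta}.
\]
By Lemma \ref{lem-ode} (2), for every $M$,
\begin{equation}\label{smooth}
|\hat n_{R,\delta}(\lambda)|\lesssim\delta^{-2M}(1+\lambda)^{-M}.
\end{equation}
Moreover, $\hat n_{R,\delta}(0)=1$, and $\hat n_{R,\delta}(\lambda)\to0$ as $R\to\infty$ for $\lambda>0$, by Lemma \ref{lem-ode} (1). By dominated convergence, $\hat n_{R,\delta}\to1_{\{0\}}$ and $\lambda\hat n_{R,\delta}\to0$ in $L^2(m)$. Set
\[
u:=\mathcal J1_{\{0\}}.
\]
Then $N_{n_{R,\delta}}\to u$ and $\square N_{n_{R,\delta}}\to0$ in $L^2(X_\Gamma)$. Hence $u\geq0$ and $\square u=0$.

For $R\geq2$, we have $k_{R-\delta,\delta}\leq1_{B(R)}\leq k_{R,\delta}$, and both outer functions have integral $v(R)(1+O(\delta))$. Therefore
\begin{equation}\label{sandwich}
\Bigl\|\frac{N_\Gamma(\cdot,R)}{v(R)}-u\Bigr\|\lesssim\delta+\|N_{n_{R-\delta,\delta}}-u\|+\|N_{n_{R,\delta}}-u\|.
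\end{equation}
Letting $R\to\infty$ and then $\delta\to0$, we see that the limit $u_\Gamma$ exists and equals $u$. Finally, $\int_{X_\Gamma}N_\Gamma(\cdot,R)=v(R)$, and $L^2$-convergence implies $L^1$-convergence when the volume is finite. This proves Theorem \ref{thmA}. \qed

\medskip
For later use, we note that for $\psi\in\mathcal D$ real with integral $1$,
\begin{equation}\label{atom}
\|u_\Gamma\|^2=m(\{0\})=\langle N_\psi,u_\Gamma\rangle=\int_X\psi\,u_\Gamma.
\end{equation}

\section{The spectral measure near the origin}\label{sec-gap}
From now on, $X_\Gamma$ is a compact quotient of $G_0$. Replacing $\gamma$ by $\gamma^{-1}$ in the definition of $N_k$, we have
\begin{equation}\label{Nk}
N_k(x)=\sum_\gamma k\bigl(d(\gamma p,x\rho(\gamma)p)\bigr).
\end{equation}
Fix a bounded Borel fundamental domain $D$ for $j(\Gamma)$ containing the closed ball of some radius $r_0>0$ about $p$. Fix $\psi\in\mathcal D$ nonnegative, supported in $|r|\leq r_0$, with integral $1$. Then $\chi(y):=\sum_\gamma\psi(d(\gamma p,y))$ is a smooth function on $\Sigma$ with integral $1$.

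\subsection{A Poincar\'e series}
For $0<\eps\leq1$, put $\mathcal G_z:=G_z*\psi*\psi$ and
\[
\mathcal R(z):=\int\frac{\hat\psi(\lambda)^2}{\lambda+z}\,dm(\lambda),\qquad
\mathcal P(z):=\sum_\gamma\mathcal G_z(a_\gamma)\,\varphi_{-z}(b_\gamma).
\]

\begin{lem}\label{lem-poincare}
The series $\mathcal P(z)$ converges, and $\mathcal R-\mathcal P$ extends holomorphically to a neighborhood of $z=0$.
\end{lem}
\begin{proof}
The transform of $G_z*\psi$ is $\hat\psi/(\lambda+z)$. By \eqref{Nk} and commutativity of convolution,
\[
\mathcal R(z)=\langle N_{G_z*\psi},N_\psi\rangle=\sum_\gamma\int_{K_0}\mathcal G_z\bigl(d(\gamma p,k\rho(\gamma)p)\bigr)\,dk.
\]
Suppose $a_\gamma-b_\gamma>2r_0$. Then $w\mapsto\mathcal G_z(d(\gamma p,w))$ is annihilated by $\Delta-z$ on the ball of radius $a_\gamma-2r_0$ about $p$. By the mean value property, the corresponding term is $\mathcal G_z(a_\gamma)\varphi_{-z}(b_\gamma)$. By \eqref{sharp}, only finitely many other $\gamma$ remain, and their terms in both series are holomorphic near $0$.
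\end{proof}

\begin{rem}
The proof uses only that $a_\gamma-b_\gamma\to+\infty$. For any such group with $\sum_\gamma e^{-Qa_\gamma}<\infty$, it gives $m(\{0\})=\lim_{z\to0}z\mathcal P(z)=0$. This applies to the groups of \cite{Kan}, whose first projections are Fuchsian groups of the second kind. For these groups $N_\Gamma(\cdot,R)=o(e^R)$ in $L^2$, however fast a single orbit may grow.
\end{rem}

\subsection{Elementary representations}
\begin{prop}\label{prop-elem}
If $\rho$ is elementary, then $\kappa=0$, $m(\{0\})=1/V$, and $m((0,\lambda])\lesssim\lambda^{1/3}$ for $0<\lambda\leq1$.
\end{prop}
\begin{proof}
We claim that for $T\geq1$,
\begin{equation}\label{diffusive}
\int_Sd\bigl(p,f(y_T(\eta))\bigr)\,d\eta\lesssim T^{2/3}.
\end{equation}
This is clear if $\rho(\Gamma)$ fixes a point of $\HH$. Otherwise a subgroup $\Gamma'$ of index at most two fixes a point of $S$, which we take to be $\infty$ in the upper half-space model. The logarithm $\beta$ of the height of $f$ changes by additive constants under $\Gamma'$. By Hodge theory on $j(\Gamma')\backslash\HH$, there is a harmonic function $U$ on $\HH$ with the same periods. Both $U-\beta$ and $\nabla U$ are bounded.

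The mean $\mu(t)$ of $U^2$ on the sphere of radius $t$ satisfies $(A\mu')'\lesssim A$, so $\mu(t)\lesssim1+t$. Let $\beta^*(\eta):=\max_{t\leq T}|\beta(y_t(\eta))|$. Sampling the ray at multiples of $l=T^{2/3}$, we get
\[
\int_S\beta^*d\eta\lesssim l+\Bigl(\sum_{i\leq T/l}\mu(il)\Bigr)^{1/2}\lesssim l+T/\sqrt l\lesssim T^{2/3}.
\]
The curve $f(y_t)$, $t\leq T$, has speed at most $1$, so its Euclidean horizontal displacement is at most $Te^{\beta^*}$. Hence $d(f(p),f(y_T))\leq4\beta^*+2\log T+1$. This proves \eqref{diffusive}, and also $\kappa=0$.

The balls of radius $r_0$ about the points $\gamma p$ are disjoint, so \eqref{diffusive} implies
\[
\sum_{T\leq a_\gamma<T+1}b_\gamma e^{-Qa_\gamma}\lesssim(1+T)^{2/3}.
\]
Since $\Sigma$ is closed, $z\sum_\gamma\mathcal G_z(a_\gamma)=z\langle(z-\Delta_\Sigma)^{-1}\chi,\chi\rangle=1/V+O(z)$. By \eqref{phi-growth} and \eqref{sharp},
\[
0\leq z\sum_\gamma\mathcal G_z(a_\gamma)\bigl(\varphi_{-z}(b_\gamma)-1\bigr)\lesssim\eps^2\sum_\gamma b_\gamma e^{-Qa_\gamma}e^{-\eps(1-c_0)a_\gamma}\lesssim\eps^{1/3}.
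\]
By Lemma \ref{lem-poincare}, $z\mathcal R(z)=1/V+O(z^{1/3})$. On the other hand, $z\mathcal R(z)\to m(\{0\})$, and $z\mathcal R(z)\geq m(\{0\})+\frac14m((0,z])$ for small $z$. The proposition follows.
\end{proof}

\subsection{Non-elementary representations}
The positivity of $\kappa$ below is a form of Furstenberg's theorem \cite{Fu}. It comes out of the same argument as the gap.

\begin{prop}\label{prop-gap}
If $\rho$ is non-elementary, then $\kappa>0$, and $m((0,\lambda_1))=0$ for some $\lambda_1>0$.
\end{prop}
\begin{proof}
\textit{Step 1: a contraction.}
The space $\Omega$ of pairs of distinct points of $S$ has the $G_0$-invariant measure $d\omega=|\xi-\xi'|^{-2Q}d\xi\,d\xi'$. Let $\sigma$ be the representation of $G_0$ on $L^2(\Omega)$. Let $\Gamma$ act on $\HH\times\Omega$ by $(j,\rho)$, and let $\mathcal L^q$ be the $L^q$-space of the quotient. Convolution with $h_1$ in the first variable is a contraction $\mathsf T$ of each $\mathcal L^q$. It is self-adjoint and nonnegative on $\mathcal L^2$.

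We claim that $\|\mathsf T\|_{\mathcal L^2}<1$. If not, there are unit vectors $\Phi_i$, viewed as equivariant maps $\HH\to L^2(\Omega)$, such that
\[
2\langle(1-\mathsf T)\Phi_i,\Phi_i\rangle=\int_D\int_\HH h_1(d(y,y'))\,\|\Phi_i(y)-\Phi_i(y')\|^2dy'dy\to0.
\]
The kernel is bounded below on each $D\times\gamma D$. So the means $e_i$ of $\Phi_i$ over $D$ satisfy $\|e_i\|^2\to1/V$ and $\|\sigma(\rho(\gamma))e_i-e_i\|\to0$ for every $\gamma$. Project the measures $V|e_i|^2\omega$ to the first factor $S$. Any weak limit is a $\rho(\Gamma)$-invariant probability measure on $S$. If $\rho(\Gamma)$ is unbounded, such a measure is carried by at most two points. Thus $\rho$ is elementary, a contradiction.

By interpolation with $\mathcal L^\infty$, we also have $\|\mathsf T\|_{\mathcal L^n}<1$.

\textit{Step 2: $\kappa>0$.}
Let $e\in L^2(\Omega)$ be the indicator function of the geodesics passing within distance $1$ of $p$. Then $\langle\sigma(g)e,e\rangle\gtrsim e^{-Q\|g\|}$. Let $\Phi$ be equal to $e$ on $D$. By Step 1,
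\[
\int_D\int_\HH h_N(d(y,y'))\,e^{-Qd(f(y),f(y'))}dy'dy\lesssim\langle\mathsf T^N\Phi,\Phi\rangle
\]
decays exponentially in $N$. By Jensen's inequality, the mean of $d(f(y),f(y'))$ for the probability measure $V^{-1}h_N\,dy'dy$ grows at least linearly in $N$. The mean of $d(y,y')$ is $O(N)$ by subadditivity. For every $\kappa'>\kappa$, the mean of $d(f(y),f(y'))$ over pairs at distance $t$ is at most $\kappa't+O(1)$. Hence $\kappa>0$.

\textit{Step 3: twisted heat operators.}
Let $\mathcal B$ be the Banach space of $F\in L^n(S)$ for which
\[
[F]:=\Bigl(\int_\Omega|F(\xi)-F(\xi')|^n\,d\omega\Bigr)^{1/n}<\infty,
\]
with norm $\|F\|_n+[F]$. The seminorm $[\,\cdot\,]$ is $G_0$-invariant, and it is equivalent to the quotient norm on $\mathcal B/\mathbb C$. Since $|\xi-\xi'|^{n-2Q}$ is integrable on $S$, Lipschitz functions are bounded multipliers of $\mathcal B$. Hence, for complex $\eps$ with $|\eps|<1$,
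\[
\pi_\eps(g)F(\xi):=P(gp,\xi)^{-\eps}F(g^{-1}\xi)
\]
defines a representation on $\mathcal B$ which is holomorphic in $\eps$ and satisfies $\|\pi_\eps(g)\|\leq Ce^{C\|g\|}$.

Put $\mathcal E:=L^n(D;\mathcal B)$. Extend $\Phi\in\mathcal E$ to $\HH$ by $\Phi(\gamma y)=\pi_\eps(\rho(\gamma))\Phi(y)$, convolve with a radial kernel $k$, and restrict to $D$. This gives
\[
T_\eps(k)\Phi(y)=\sum_\gamma\int_Dk(d(y,\gamma y'))\,\pi_\eps(\rho(\gamma))\Phi(y')\,dy'.
\]
We use it for $k=h_1$ and for $k=g_z:=\int_0^1e^{-zt}h_t\,dt$. These kernels are integrable and have Gaussian decay, so the series converges in operator norm and is holomorphic in $\eps$. Write $T_\eps:=T_\eps(h_1)$.

The operator $T_0$ preserves the subspace $L^n(D;\mathbb C)=L^n(\Sigma)$, where it is the heat operator of $\Sigma$. The map $\Phi\mapsto\Phi(y)(\xi)-\Phi(y)(\xi')$ embeds the quotient space in $\mathcal L^n$ and intertwines $T_0$ with $\mathsf T$. By Step 1, the spectral radius of $T_0$ on the quotient is less than $1$. Thus $1$ is an algebraically simple eigenvalue of $T_0$, and the rest of its spectrum lies in a smaller disk. By analytic perturbation theory \cite[Ch.\ VII]{Kato}, for small $\eps$,
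\begin{equation}\label{kato}
T_\eps^N=\Lambda(\eps)^N\Pi_\eps+O(\theta^N)
\end{equation}
uniformly, where $\theta<1$, and the scalar $\Lambda$ and the projection $\Pi_\eps$ are holomorphic.

\textit{Step 4: continuation.}
Let $\Phi_0(y)$ be the constant function $\psi(d(p,y))$ on $S$. Define a bounded functional on $\mathcal E$ by $\ell(\Phi):=\int_D\psi(d(p,y))\int_S\Phi(y)\,d\xi\,dy$. By \eqref{spherical},
\[
\ell(T_\eps(k)\Phi_0)=\sum_\gamma(\psi*k*\psi)(a_\gamma)\,\varphi_{-z}(b_\gamma).
\]
We have $G_z=\sum_{N\geq0}e^{-Nz}h_1^{*N}*g_z$, and all terms are positive for real $\eps>0$. So for small real $\eps>0$, \eqref{kato} gives
\[
\mathcal P(z)=\sum_{N\geq0}e^{-Nz}\ell\bigl(T_\eps^NT_\eps(g_z)\Phi_0\bigr)=c(\eps)\sum_{N\geq0}\bigl(e^{-z}\Lambda(\eps)\bigr)^N+c'(\eps),
\]
with $c$ and $c'$ holomorphic near $0$. Either $c\equiv0$, or the convergence of $\mathcal P$ forces $|e^{-z}\Lambda(\eps)|<1$ for small $\eps>0$. In both cases $\mathcal P$ extends meromorphically to a neighborhood of $z=0$. By Lemma \ref{lem-poincare}, so does $\mathcal R$. The Stieltjes inversion formula shows that $\hat\psi^2m$ vanishes on some interval $(0,\lambda_1)$. Since $\hat\psi(0)=1$, the proposition follows.
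\end{proof}

\subsection{Proof of Theorem \ref{thmB} (1)}
Fix $M>n/2$, so that $(1+\lambda)^{-M}\in L^1(m)$. Given $\lambda_1>0$, the geometric mean of \eqref{smooth} and the bound coming from \eqref{phi-decay} gives $c_1>0$ with
\begin{equation}\label{high}
|\hat n_{R,\delta}(\lambda)|\lesssim\delta^{-M}(1+\lambda)^{-M/2}e^{-c_1R}\qquad(\lambda\geq\lambda_1).
\end{equation}

Suppose first that $\rho$ is non-elementary. By Proposition \ref{prop-gap}, $\|N_{n_{R,\delta}}-u_\Gamma\|\lesssim\delta^{-M}e^{-c_1R}$. Put $2\vartheta=c_1/(M+1)$ and take $\delta=e^{-2\vartheta R}$ in \eqref{sandwich}. We obtain
\[
\|N_\Gamma(\cdot,R)/v(R)-u_\Gamma\|\lesssim e^{-2\vartheta R}.
\]
For $R_i=\vartheta^{-1}\log i$, the series $\sum_ii^2\|N_\Gamma(\cdot,R_i)/v(R_i)-u_\Gamma\|^2$ converges. Hence $N_\Gamma(x,R_i)/v(R_i)=u_\Gamma(x)+O_x(1/i)$ for almost every $x$. The counting is monotone in $R$, and $v(R_{i+1})/v(R_i)=1+O(1/i)$. So the same estimate holds for all large $R$.

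Suppose now that $\rho$ is elementary, and fix $\delta$. For $0<\lambda\leq1$, \eqref{phi'} and \eqref{phi-decay} give $|\varphi_\lambda'(r)|\lesssim\lambda e^{-c\lambda r}$. The probability density $n_{R,\delta}A$ is supported in $[0,R+1]$ and is $O(e^{-Q(R-r)})$. Therefore $|\hat n_{R,\delta}(\lambda)-\varphi_\lambda(R)|\lesssim\lambda e^{-c\lambda R}$, and so
\[
|\hat n_{R+\delta,\delta}(\lambda)-\hat n_{R,\delta}(\lambda)|\lesssim\lambda e^{-c\lambda R}\qquad(0\leq\lambda\leq1).
\]
Together with \eqref{high} and Proposition \ref{prop-elem}, this yields
\[
\|N_{n_{R+\delta,\delta}}-N_{n_{R,\delta}}\|^2\lesssim R^{-2-1/3}.
\]
The sequence $(N_{n_{i\delta,\delta}})_i$ thus has summable increments in $L^2$, and converges to $u_\Gamma$ almost everywhere. Monotonicity in $R$, with $\delta\to0$ along a sequence, completes the proof. \qed

\section{Computation of the limit density}\label{sec-density}
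We begin with a lemma that does not involve $\Gamma$. For $F\in C_c(X)$, $w\in\HH$ and $0\leq\eps\leq1$, put
\[
\Theta^F_{w,\eps}(\eta):=e^{-\eps d(p,w)}\int_XF(x)P(xw,\eta)^{Q+\eps}dx.
\]

\begin{lem}\label{lem-theta}
The functions $\Theta^F_{w,\eps}$ are bounded uniformly in $w$ and $\eps$. As $w\to\xi\in S$ and $\eps\to0$, they converge uniformly to $I_F(\cdot,\xi)$.
\end{lem}
\begin{proof}
For $k\in K_0$ we have $\Theta^F_{w,\eps}(k\eta)=\Theta^{F(k\,\cdot)}_{w,\eps}(\eta)$. So if $F_1\geq0$ is left $K_0$-invariant, then $\Theta^{F_1}_{w,\eps}$ is constant. It equals its mean, which is bounded by \eqref{spherical} and \eqref{phi-growth}. We can dominate $F$ by such an $F_1$, and $F(k\,\cdot)-F$ by a multiple of $F_1$ that tends to $0$ as $k\to1$. Hence the family is bounded and equicontinuous.

Let $x$ range over the support of $F$. Then $d(p,xw)-d(p,w)$ is bounded. By \eqref{phi-growth}, the measure $e^{-\eps d(p,w)}P(xw,\eta)^{Q+\eps}d\eta$ has mass tending to $1$. Its density tends to $0$ away from $x\xi$, so it converges weakly to the Dirac mass at $x\xi$. Thus $\Theta^F_{w,\eps}d\eta$ converges weakly to the image of $F\,dx$ under $x\mapsto x\xi$. Equicontinuity makes the convergence of the densities uniform.
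\end{proof}

We are ready to complete the proof of Theorem \ref{thmB}.

\begin{proof}[Proof of Theorem \ref{thmB} (2) and (3)]
Suppose that $\rho$ is elementary. Then $\vol(\rho)=0$. Indeed, either there is a constant equivariant map, or a subgroup of index at most two fixes a point of $S$, and the volume form of $\HH$ has a primitive invariant under the stabilizer of that point. So $\vol(X_\Gamma)=V$ by Fact \ref{fact-volume}. We have $\int u_\Gamma=1$, and $\int u_\Gamma^2=1/V$ by \eqref{atom} and Proposition \ref{prop-elem}. This is the equality case of the Cauchy-Schwarz inequality, so $u_\Gamma=1/V$.

Suppose now that $\rho$ is non-elementary. We may assume $F\geq0$. As $z\downarrow0$, the function $z\hat\psi/(\lambda+z)$ tends to $1_{\{0\}}$ in $L^2(m)$. Hence $zN_{G_z*\psi}\to u_\Gamma$ in $L^2(X_\Gamma)$.

Put $w(y):=\rho(\gamma)p$ for $y\in\gamma D$. This map is at bounded distance from $f$. By \eqref{Nk},
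\[
N_{G_z*\psi}(x)=\int_\HH G_z\bigl(d(y,xw(y))\bigr)\chi(y)\,dy.
\]
We use polar coordinates $y=y_t(\eta)$, and write $w_t=w(y_t)$ and $b(t)=d(p,w_t)$. Then
\begin{equation}\label{abel}
\int_XFu_\Gamma=\lim_{\eps\to0}\int_Sz\int_0^\infty\chi(y_t)A(t)\int_XF(x)G_z\bigl(d(y_t,xw_t)\bigr)\,dx\,dt\,d\eta.
\end{equation}
A bounded range of $t$ contributes $O(z)$, because $G_z\leq G_0$ and $G_0$ is locally integrable.

For $w'\in\HH$ with $d(p,w')=b'$, the hyperbolic law of cosines gives
\[
2\cosh d(y_t,w')=e^tP(w',\eta)^{-1}\bigl(1+O(e^{2(b'-t)})\bigr).
\]
For $w'=xw_t$ with $x$ in the support of $F$, we have $b'\leq c_0t+O(1)$. So \eqref{green} yields
\begin{equation}\label{key}
A(t)\int_XF(x)G_z\bigl(d(y_t,xw_t)\bigr)\,dx=Q^{-1}e^{-\eps(t-b(t))}\,\Theta^F_{w_t,\eps}(\eta)\,(1+o(1))
\end{equation}
as $t\to\infty$ and $\eps\to0$, uniformly in $\eta$. By Lemma \ref{lem-theta}, the right-hand side is $O(e^{-\eps(1-c_0)t})$. We may therefore take the limit in \eqref{abel} under the integral over $S$.

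Fix $\eta$ as in Lemma \ref{lem-kingman}. Then $b(t)=\kappa t+o(t)$. Since $\kappa>0$, we also have $w_t\to\zeta(\eta)$, and hence $\Theta^F_{w_t,\eps}(\eta)\to I_F(\eta,\zeta(\eta))$ as $t\to\infty$ and $\eps\to0$. The ray is equidistributed in $\Sigma$, so
\[
\lim_{\eps\to0}\eps\int_0^\infty\chi(y_t)e^{-\eps st}dt=\frac1{sV}\qquad(s>0).
\]
We apply this with $s$ slightly above and slightly below $1-\kappa$. Since $z/(Q\eps)\to1$, \eqref{key} shows that the integrand of $\int_S$ in \eqref{abel} tends to $I_F(\eta,\zeta(\eta))/((1-\kappa)V)$. This proves \eqref{formula}.

Finally, take $F=\psi$. The image of $\psi\,dx$ in $S$ is a $K_0$-invariant probability measure, so $I_\psi\equiv1$. Now (2) follows from \eqref{atom}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-var}]
The identity follows from $\int u_\Gamma=1$, Theorem \ref{thmB} (2) and Fact \ref{fact-volume}. Conjugating $\rho$ by a reflection preserves $\kappa$ and changes the sign of $\vol(\rho)$. The left-hand side is nonnegative for both representations, which gives the inequality.
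\end{proof}

\section{Application to equidistribution}\label{sec-equi}
\subsection{Proof of Theorem \ref{thmC}}
By Theorem \ref{thmB} (3), we may assume that $\rho$ is non-elementary. Put $c_\Gamma:=1/((1-\kappa)V)$.

For $g\in G_0$, replacing $F$ by $F(g^{-1}\cdot)$ pushes the measure $I_F(\eta,\xi)d\eta$ forward by $g$. So \eqref{formula} and a change of variables give
\[
\int_XF(x)u_\Gamma(gx)\,dx=c_\Gamma\int_SI_F(\eta,\zeta(g\eta))\,d\eta.
\]
Write $x=kq$ according to the Cartan decomposition $G_0=K_0\exp\mathfrak p_0$, and take $F(kq)=\theta(k)\tau(q)$ with $\theta$ continuous and $\tau$ arbitrary. For almost every $q$, we obtain
\begin{equation}\label{modes}
\int_{K_0}\theta(k)u_\Gamma(gkq)\,dk=c_\Gamma\int_SI_\theta(\eta,q\zeta(g\eta))\,d\eta,
\end{equation}
where $I_\theta(\eta,\xi)$ is the mean of $\theta$ over $\{k\in K_0\mid k\xi=\eta\}$. The right-hand side is continuous in $q$.

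Suppose that $u_\Gamma$ is constant. Then for every $\theta$ of mean zero and every $g$,
\begin{equation}\label{vanish}
\int_SI_\theta(\eta,\zeta(g\eta))\,d\eta=0.
\end{equation}
Let $Z\colon\HH\to\R^n$ be the Poisson integral of $\zeta\colon S\to S\subset\R^n$. Then $Z\circ g$ is the Poisson integral of $\zeta\circ g$. The map $Z$ is not constant, since otherwise $\zeta$ would be constant and $\rho(\Gamma)$ would fix its value.

If $n\geq3$, take $\theta(k)=\langle e,ke'\rangle$ with $e,e'\in\R^n$. The stabilizer of $\xi$ fixes no nonzero vector orthogonal to $\xi$, so $I_\theta(\eta,\xi)=\langle e,\eta\rangle\langle e',\xi\rangle$. Then \eqref{vanish} says that the differential of $Z\circ g$ vanishes at $p$. As $g$ is arbitrary, $Z$ is constant, a contradiction.

If $n=2$, identify $S$ with the unit circle, and let $k$ also denote the complex number by which $k$ acts. For $\theta(k)=k^l$ we have $I_\theta(\eta,\xi)=(\eta/\xi)^l$. With $l=-1$, \eqref{vanish} says that $\partial(Z\circ g)(p)=0$ for all $g$. So $Z$ is antiholomorphic. It is nonconstant and $|Z|\leq1$, so it maps $\HH$ into $\HH$. The bounded antiholomorphic functions $Z\circ j(\gamma)$ and $\rho(\gamma)\circ Z$ have the same boundary values, so they are equal. Thus condition (2) holds.

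Conversely, let $n=2$ and let $Z\colon\HH\to\HH$ be antiholomorphic and equivariant. It is at bounded distance from $f$, so $q\circ Z\circ g$ has radial limits $q\zeta(g\eta)$. For $\theta(k)=k^l$ with $l\geq1$, the integral on the right of \eqref{modes} is the value at $y=0$ of the bounded holomorphic function $y^l\,\overline{qZ(gy)}{}^{\,l}$. It therefore vanishes, and the case $l\leq-1$ follows by conjugation. For $G_0=\mathrm{SL}(2,\R)$, the remaining characters $\theta$ of $K_0$ are odd, and $I_\theta=0$ for them. Hence $u_\Gamma(g\,\cdot)$ is left $K_0$-invariant for every $g$. The conjugates of $K_0$ generate $G_0$, so $u_\Gamma$ is constant. \qed

\subsection{Examples for \texorpdfstring{$\AdS$}{AdS3}}
\begin{ex}\label{ex-small}
A closed surface group of genus at least two surjects onto a free group of rank two. It therefore has non-elementary representations $\rho$ arbitrarily close to the trivial one. For $\rho$ close enough, $(j,\rho)$ gives a compact quotient \cite{GK}. Here $\vol(\rho)=0$, so $\vol(X_\Gamma)=V$, and Corollary \ref{cor-var} shows that $Vu_\Gamma$ has mean $1$ and variance $\kappa/(1-\kappa)>0$.
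\end{ex}

\begin{ex}
Following Salein \cite{Sa}, let $\Sigma\to\Sigma'$ be a nonconstant holomorphic map of closed hyperbolic surfaces with at least one branch point. Its lift $f$ is a contraction by the Schwarz lemma. Let $\rho$ be the associated representation, $\bar\rho$ its conjugate by a reflection, and $\mathsf e:=\vol(\rho)/V\in(0,1)$.

For $(j,\bar\rho)$, the orbits are equidistributed by Theorem \ref{thmC}, and Corollary \ref{cor-var} gives $\kappa=\mathsf e$. For $(j,\rho)$, let $\lambda_x$ be the derivative of the contraction $x\circ f$ at its unique fixed point. We claim that
\[
u_\Gamma(x)=\frac{1}{(1-\mathsf e)V}\cdot\frac{1-|\lambda_x|^2}{|1-\lambda_x|^2}.
\]
Indeed, by \eqref{modes}, the Fourier series of $k\mapsto u_\Gamma(kq)$ is
\[
c_\Gamma\Bigl(1+2\operatorname{Re}\sum_{l\geq1}k^l\int_S\bigl(q\zeta(\eta)/\eta\bigr)^ld\eta\Bigr).
\]
Its Abel sum with radius $s<1$ is
\[
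c_\Gamma\operatorname{Re}\Bigl(\frac1{\pi\sqrt{-1}}\oint_{|y|=1}\frac{dy}{y-s\,kqf(y)}-1\Bigr).
\]
The integrand has a single pole in the disk, and as $s\to1$ this pole tends to the fixed point of $kq\circ f$. By the residue theorem, the Abel sum tends to $c_\Gamma\operatorname{Re}(2/(1-\lambda_{kq})-1)$, which proves the claim.
\end{ex}

\begin{ex}\label{ex-exceptional}
Let $(g_t)_{t\in\R}$ be a one-parameter group of unit-speed translations. Let $\rho(\gamma)=g_{\nu(\gamma)}$ for a small nonzero homomorphism $\nu\colon\Gamma\to\R$. Then $u_\Gamma=1/V$. Take $\gamma_0$ with $\nu(\gamma_0)<0$, let $l$ be its translation length, and choose $x_0$ with $j(\gamma_0)x_0=\pm x_0g_l$. The function $t\mapsto N_\Gamma(x_0g_t,R)$ has period $l':=l-\nu(\gamma_0)>l$, and unfolding gives
\[
\int_0^{l'}N_\Gamma(x_0g_t,R)\,dt=\sum_{\gamma\in\Gamma/\langle\gamma_0\rangle}\int_\R1_{B(R)}(j(\gamma)x_0g_t)\,dt.
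\]
The right-hand side does not depend on $\nu$. Taking $\nu=0$ and using \eqref{classical}, we see that it is asymptotic to $l\,v(R)/V$. By Fatou's lemma,
\[
\liminf_{R\to\infty}\frac{N_\Gamma(x_0g_t,R)}{v(R)}\leq\frac{l}{l'V}<\frac1V
\]
for a set of $t$ of positive measure. So even when the orbits are equidistributed, some individual orbits need not satisfy \eqref{classical}.
\end{ex}

\end{document}
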